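# Fully Persistent Heaps with Optimal Decrease-Key

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of decrease-key in fully persistent heaps, where every old version remains open to updates. On the word RAM, we give a comparison-based structure with the bounds of Fibonacci heaps: expected amortized $O(1)$ time for insert and decrease-key, and $O(\lg n)$ for delete-min.

On pointer machines, we prove that decrease-key takes amortized $\Theta(\lg\lg m)$ time over $m$ operations when the other operations may take polylogarithmic time. The lower bound assumes nothing about the shape of the structure or the indegree of its nodes.

## 1 Introduction

A *heap* stores items with keys from a totally ordered universe. It is *fully persistent* if an update may be applied to any existing version, creating a new version and leaving the old one intact. We consider the following operations:

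- Insert$(v,\mathit{key})$: Return a handle $x$ to a new item, and a version consisting of $v$ and this item.
- Decrease-Key$(v,x,\mathit{key})$: Return a version equal to $v$, except that its item $x$ has the smaller key $\mathit{key}$.
- Delete-Min$(v)$: Return a version equal to $v$ without its smallest item.
- Find-Min$(v)$: Return the smallest item of $v$.

A handle is valid in every version containing its item, and ties between keys are broken by item number. We write $n_v$, or just $n$, for the size of version $v$, and $m$ for the number of operations. Amortized bounds refer to the total time over all versions, and $\lg$ is the binary logarithm.

Without persistence, Fibonacci heaps [14] support Decrease-Key in constant amortized time, but their nodes have large indegree. Brodal, Iacono, Rysgaard and Wild [6] give simple heaps with constant indegree and $O(\lg\lg n)$ amortized time per Decrease-Key. They suggest that this is the right bound for pointer structures of constant indegree, and name persistence as a benefit of that restriction.

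This raises the question of whether a persistent heap must pay a doubly logarithmic price. In this paper, we show that the answer depends on whether random access is available.

**Theorem 1.1.** *On the word RAM, there is a comparison-based fully persistent heap with expected amortized time $O(1)$ for Insert, Decrease-Key and Find-Min, and $O(\lg n)$ for Delete-Min.*

Randomness is used only for hashing. To our knowledge, no earlier fully persistent heap with logarithmic Delete-Min has constant-time Decrease-Key.

A *pointer machine* has $O(1)$ registers and a memory of nodes, each with $O(1)$ fields holding pointers, keys or data. Pointers can be allocated, copied, followed and compared, but not computed from data. Keys can be copied and compared. Items and versions are passed as pointers. Indegrees are unrestricted.

**Theorem 1.2.** *Consider fully persistent heaps on a pointer machine, over sequences of at most $m$ operations.*

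*(a) There is a deterministic heap with amortized time $O(\lg\lg m)$ for Insert and Decrease-Key, $O(1)$ for Find-Min, and $O(\lg^3 m)$ for Delete-Min.*

*(b) Fix $\varepsilon>0$. If the other operations take amortized time at most $2^{(\lg m)^{1-\varepsilon}}$, then Decrease-Key takes amortized time $\Omega(\lg\lg m)$. This also holds for the expected time of zero-error randomized heaps.*

Sections 2 and 3 prove Theorem 1.1. Sections 4 and 5 prove the two parts of Theorem 1.2.

### 1.1 Previous Work

Strict Fibonacci heaps [7] achieve the bounds of Fibonacci heaps in the worst case. Recent work treats self-adjusting heaps [19] and working-set heaps on pointer machines [15]. None of these structures is persistent. There are three standard ways to obtain persistence:

- **Persistent arrays.** Dietz's arrays [10] simulate a memory access in expected amortized $O(\lg\lg m)$ time. Applied to [7], they give $O(\lg\lg m)$ for Decrease-Key and $O(\lg n\lg\lg m)$ for Delete-Min. For arrays in near-linear space, the overhead is forced by predecessor lower bounds [18].
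- **Node splitting.** Driscoll, Sarnak, Sleator and Tarjan [12] handle linked structures of bounded indegree. A Decrease-Key must still locate the node representing its item in the given version. Moreover, amortized bounds of the original structure need not survive branching.
- **Functional structures.** Brodal and Okasaki [8] give optimal purely functional heaps without Decrease-Key and leave that operation open. Theorem 1.2(b) rules out constant time for pointer-based functional heaps with fixed handles, even with lazy evaluation.

#### 1.1.1 Lower bounds

The bounds of Fredman [13] and of Iacono and Özkan [16] need no persistence, but apply only to particular classes of heap-ordered forests. Ours needs persistence and applies to every pointer structure. Without persistence, Fibonacci heaps would contradict it.

#### 1.1.2 Borrowed ideas

Long-path decompositions are familiar from the level ancestor problem [2], and moving a mutable structure between versions is due to Baker [1]. Section 4 combines the logarithmic method [3] with batched removal of duplicates, as in bucket heaps [5]. The lower bound counts executions, as Fredman's does. Its sampling lemma is inspired by presampling in cryptography [9, 21] and by the moment argument of [17].

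## 2 Version Tree Framework

Every update adds a leaf to the *version tree*, whose root is the empty heap. A version counts as its own descendant. Each non-root version $v$ has an integer *weight* $c(v)\ge1$. Let $d(v)$ be the total weight on the path from the root to $v$, and let $W$ be the weight of the whole tree.

Each child of $u$ starts a *branch* of $u$. The *height* of the branch is the maximum of $d(z)-d(u)$ over its versions $z$. Let $h(u)$ be the **second** largest branch height at $u$ in the final tree, or $0$ if $u$ has fewer than two children.

**Fact 2.1.** $\sum_u h(u)\le W$.

*Proof.* Join every inner version to a child starting a highest branch. This partitions the tree into *long paths*. Every other branch of $u$ starts a separate long path, whose weight is the height of that branch. ∎

We approximate long paths online. The tree is partitioned into *chains*, which are downward paths, each ending in a leaf called its *tip*. The *base* of a chain is the parent of its top version, if there is one. Let $\ell(u)$ be the depth of the tip of $u$'s chain minus $d(u)$.

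An integer $\theta>d(u)$ is a *milestone* of $u$ if it is divisible by a power of two that is at least $(\theta-d(u))/2$.

**Fact 2.2.** *Let $\ell\ge1$.*

*(a) The interval $(d(u)+\ell,\ d(u)+4\ell)$ contains a milestone of $u$.*

*(b) The interval $(d(u)+\ell,\ d(u)+2\ell]$ contains at most two.*

*(c) A milestone $\theta$ of $u$ is a milestone of every descendant $u'$ of $u$ with $d(u')<\theta$.*

*Proof.* For (a), choose $2^k\in[\ell,2\ell)$ and take the multiple of $2^k$ in $(d(u)+2^k,\ d(u)+2^{k+1}]$. For (b), any two such milestones differ by more than $\ell/2$. Part (c) follows from the definition. ∎

A new leaf $z$ extends the chain of its parent if the parent is a tip. Otherwise it starts a new chain. We then apply the following rule for as long as possible.

> **Switching Rule (S):** Suppose the chain of $z$ has base $u$, and a milestone of $u$ lies in $(d(u)+\ell(u),\ d(z)]$. Cut off the part of $u$'s chain below $u$ as a separate chain, and attach the chain of $z$ in its place.

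The *cost* of this switch is the value of $\ell(u)$ before it. The test takes constant time. By Fact 2.2(a), the next milestone is one of at most six multiples of the least power of two exceeding $\ell(u)/2$.

A tip is only ever replaced by a deeper one, so $\ell(u)$ never decreases.

> **Invariant (M):** For every version $u$ and every descendant $z$ of $u$, no milestone of $u$ lies in $(d(u)+\ell(u),\ d(z)]$.

**Lemma 2.3.** *Rule (S) maintains (M).*

*Proof.* A new violation must involve the new leaf $z$, an ancestor $u$ outside the final chain of $z$, and a milestone $\theta\le d(z)$ of $u$ beyond the tip of $u$'s chain. Since (M) held before, all old descendants of $u$ have depth less than $\theta$.

These descendants include the base $u'$ of the final chain of $z$, and the tip of the chain of $u'$. By Fact 2.2(c), rule (S) still applies at $u'$, a contradiction. ∎

By (M) and Fact 2.2(a), every descendant $z$ of an inner version $u$ satisfies
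$$d(z)-d(u)<4\ell(u).\tag{1}$$

**Lemma 2.4.** *The total cost of all switches is at most $6W$.*

*Proof.* Let $\ell_1,\ldots,\ell_r$ be the costs of the successive switches at $u$. Each interval $(d(u)+\ell_s,\ d(u)+\ell_{s+1}]$ contains a milestone, so $\ell_{s+3}>2\ell_s$ by Fact 2.2(b). Hence the costs sum to at most $6\ell_r$. At the last switch, two branches of $u$ have height at least $\ell_r$, so $\ell_r\le h(u)$. Now apply Fact 2.1. ∎

**Lemma 2.5.** *Suppose that, at some time when (M) holds, $z$ descends from a version on a chain with base $u$. Then $d(z)-d(u)\le4h(u)$.*

*Proof.* The branch of $u$ containing $z$ has height at least $d(z)-d(u)$. The chain of $u$ continues into a different branch, whose height is at least a quarter of this by (1). ∎

## 3 Chain Heaps

Insert and Decrease-Key get weight $1$. A Delete-Min applied to $n$ items gets weight $\lceil\lg(n+1)\rceil$. To prove Theorem 1.1, we execute the whole sequence in expected time $O(W)$.

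Each chain runs an ordinary heap, which imports items from the base version at the rate of one per deletion. The *stream* of a version $v$ is its sorted list of items with their keys, written $\sigma_v[1],\sigma_v[2],\ldots$. Entries beyond position $n_v$ are nil and are ignored. The root chain uses an empty stream for its base.

We need the following tool.

**Lemma 3.1.** *There is a non-persistent heap with amortized time $O(1)$ for creation, Insert, Decrease-Key and Find-Min, and $O(\lg n)$ for Delete-Min, with two further features.*

- *Operations can be undone in reverse order within the same bounds.*
- *A snapshot can be taken in $O(1)$ time. Its items can later be listed in increasing order in amortized $O(\lg n)$ time each, where $n$ is the size of the snapshot.*

*Proof.* A strict Fibonacci heap [7] has these time bounds in the worst case. It stores its items in one heap-ordered tree of maximum degree $O(\lg n)$, with linked lists of children. Logging its writes provides undo.

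After each operation or undo, transfer the changes to a mirror holding only the fields item, key, first child and next sibling. The mirror has constant indegree and a linear history. Node copying [12] preserves all past states of such a structure, at amortized $O(1)$ cost per change and $O(1)$ cost per read.

To list a snapshot, put its root into an auxiliary Fibonacci heap. Repeatedly remove the minimum and insert its children. ∎

### 3.1 Operations

Consider a version $v$ on a chain with base $b$. Let $k$ be the number of Delete-Min operations on the path from $b$ to $v$. We call $\sigma_b[1],\ldots,\sigma_b[k+1]$ *pulled* at $v$.

> **Invariant (L):** The *local heap* at $v$ holds, with their current keys, those items of $v$ that are pulled or have been inserted or decreased since $b$. The *tombstones* at $v$ are the unpulled items of $b$ that are absent from $v$.

The local heap contains the minimum of $v$. Indeed, an item of $v$ outside it is larger than $k+1$ pulled items, of which at most $k$ have been deleted.

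The local heap is an instance of Lemma 3.1. Unpulled items of $b$ in it are flagged *early*. A hash table [11] maps each pair of a chain and an item to the corresponding local node. Tombstones are kept in a balanced search tree with path copying. There are at most $n_v$ of them, since $n_v\ge n_b-k$.

A chain starts by inserting $\sigma_b[1]$. It then executes updates as follows, which maintains (L):

- **Insert:** Insert into the local heap.
- **Decrease-Key:** If the item is in the local heap, decrease it there. Otherwise, insert it with its new key and flag it early.
- **Delete-Min:** Delete the local minimum, adding a tombstone if it is early. Increment $k$ and request $y=\sigma_b[k+1]$. If $y$ is in the local heap, clear its flag. If it has a tombstone, remove the tombstone. Otherwise, insert it.

After executing $v$, we store its *record*: its chain, $b$, $k$, $n_v$, its minimum, its tombstone tree, and a snapshot of the local heap. Find-Min reads the record.

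When a new leaf $z$ causes no switch, its chain simply executes it. Otherwise, let $u$ be the highest version at which a switch occurs. We do the following, in this order:

1. Undo the old chain of $u$ back to $u$.
2. Execute the path from $u$ to $z$ on that chain.
3. Execute every cut-off part from scratch as a new chain.

Executed versions receive new records, and old snapshots remain valid.

**Lemma 3.2.** *Apart from stream requests, the expected total time is $O(W)$.*

*Proof.* Executing or undoing $v$ takes time $O(c(v))$. With $\ell(u)$ measured before the update, step 1 handles weight $\ell(u)$. By (1), applied to the parent of $z$, step 2 handles weight at most $4\ell(u)+c(z)$. Step 3 handles weight equal to the total cost of these switches. The claim follows from Lemma 2.4. ∎

### 3.2 Streams

A *generator* for $v$ lists $\sigma_v$ from a fixed record of $v$. It keeps an iterator over the snapshot, a queue, and a search tree of the items it has output. It produces its $i$th output as follows:

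1. If $i\ge2$, request $\sigma_b[k+i]$ and append it to the queue.
2. While the front of the queue has a tombstone or has already been output, discard it.
3. Output the smaller of the front of the queue and the next item of the iterator, and advance that source.

**Lemma 3.3.** *The generator lists $\sigma_v$ correctly. Excluding its own requests, it takes amortized $O(\lg n_v)$ time per item.*

*Proof.* Assume the first $i-1$ outputs are correct, and let $x=\sigma_v[i]$. After step 2, each candidate is an item of $v$ that has not been output. Its key is at least its key in $v$, and strictly larger if it is a queue entry for an early item. It therefore suffices to show that $x$, with its key in $v$, is a candidate.

If $x$ is in the snapshot, it is next in the iterator. Otherwise, $x$ is an unpulled item of $b$ with unchanged key. Of the items preceding it in $\sigma_b$, at most $k$ have been deleted and at most $i-1$ remain. Thus $x$ has been appended to the queue. Since the queue is sorted, $x$ is at its front after step 2.

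The time bound holds because each output appends at most one entry. ∎

We cache the known prefix of each stream in a growing array. A request for $\sigma_v[i]$ takes constant time if $i=1$, if $i>n_v$, or if the entry is cached. Otherwise, we run a generator up to index $i$, subject to one rule.

> **Restart Rule (R):** A generator started by a request for index $i_0$ serves only indices up to $2i_0$. For a larger index, start a new generator from the current record of $v$.

Restarting limits the use of records that switches have made obsolete. Requests go only to ancestors of the version being executed. By the order of execution in Section 3.1, their records are up to date.

### 3.3 Amortized Cost of Streams

**Lemma 3.4.** *If $\sigma_u[i]$ is requested with $i\ge2$, then some downward path from $u$ has weight at most $4h(u)$ and contains at least $i/4$ Delete-Min operations.*

*Proof.* We first claim that whenever $\sigma_u[i]$ is requested, some existing path from $u$ contains at least $i-1$ deletions. This is immediate for a request by a chain. If a generator serving a request for $\sigma_v[i']$ asks for $\sigma_u[i]$, then $i\le k+i'$. The claim follows by induction on the nesting of requests, prepending the path from $u$ to $v$.

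Now consider the lemma. If a chain makes the request while executing $z$, the path from $u$ to $z$ contains $i-1\ge i/4$ deletions. Lemma 2.5 bounds its weight.

Otherwise, the request comes from a generator for some $v$, started for an index $i_0\ge2$. When it was started, the chain of $v$ had base $u$. By the claim, there was then a path with at least $i_0-1$ deletions from $v$ to some $z$. Lemma 2.5, applied at that time, gives $d(z)-d(u)\le4h(u)$. By (R),
$$i\le k+2i_0\le4(k+i_0-1),$$
so the path from $u$ to $z$ has enough deletions. ∎

*Proof of Theorem 1.1.* Let $i\le n_u$ be the largest index for which a generator of $u$ is run. By (R), all generators of $u$ together produce $O(i)$ outputs, in time $O(i\lg n_u)$.

The first $\lceil i/4\rceil$ deletions on the path of Lemma 3.4 act on versions with more than $3n_u/4$ items. Hence $h(u)=\Omega(i\lg n_u)$. By Fact 2.1, all generators take total time $O(W)$. Lemma 3.2 covers the remaining work. ∎

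### 3.4 Extensions

Here we assume that $m$ is known.

#### 3.4.1 Deterministic version

The hash table has $O(\lg m)$-bit keys. For any fixed $\varepsilon>0$, it can be replaced by a constant-depth trie of lazily initialized arrays, using $O(m^{1+\varepsilon})$ space. The time bounds of Theorem 1.1 then hold deterministically.

#### 3.4.2 Other heaps

**Corollary 3.5.** *Suppose a deterministic word-RAM heap has worst-case constant time for creation, Insert, Decrease-Key and Find-Min. Suppose its Delete-Min takes worst-case time $D(n)=O(\lg n)$, with $D$ nondecreasing. It can be made fully persistent with expected amortized time $O(D(m)\lg\lg m)$ for Delete-Min and $O(1)$ for the other operations.*

*Proof.* Use this heap as the local heap, and store tombstones as bits in the memory of the chain. For each cell, append every write and its time to a growing array, found by hashing. Put every $\lceil\lg m\rceil$th of these times into an x-fast trie [22], which takes expected time $O(\lg m)$ per insertion and $O(\lg\lg m)$ per predecessor search.

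A write now takes expected amortized constant time, and a read from a snapshot takes $O(\lg\lg m)$. An iterator runs Delete-Min on its snapshot, redirecting writes to a private hash table. Generators also keep their output sets in hash tables. Give every Delete-Min weight $\lceil D(m)\lg\lg m\rceil$ and repeat the analysis. ∎

For integer keys, Thorup's heap [20] has $D(n)=O(\lg\lg n)$. This gives persistent Delete-Min in $O((\lg\lg m)^2)$ time with constant-time Decrease-Key.

## 4 Heaps on Pointer Machines

We now prove Theorem 1.2(a). We assume that $m$ is known; otherwise we square an estimate and rebuild whenever it is exceeded.

Let $K=\lceil\lg m\rceil^2$. Precede each Delete-Min by $K$ dummy updates and give every update weight $1$. Each Insert or Decrease-Key merely records a *copy*, consisting of its item and key, and updates the stored minimum. All other work is done on demand and memoized.

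A *checkpoint* of *time* $t$ is a version of depth $Kt$. The $K$ updates leading to it form a *batch*, which contains at most one Delete-Min. A *level-$i$ block* consists of $2^i$ consecutive batches ending at a time divisible by $2^i$. A copy is *useful* in a block if it is the last copy of its item there and the item is not deleted within the block.

### 4.1 Operations

**Summaries.** The summary of a level-$i$ block lists the items deleted in it. It also has fewer than $3\cdot2^i$ sorted linked lists, called *runs*. These contain all useful copies and possibly other copies from the block. One run, the *head*, consists of the $5\cdot2^i$ smallest useful copies, or all of them if there are fewer.

At level $0$, we sort the useful copies and split them into two runs. At level $i>0$, we start with the runs of the two halves of the block. For $s=5\cdot2^i\lceil\lg m\rceil$, doubling as necessary, we find the $s$ smallest stored copies. We stop when $5\cdot2^i$ of them are useful or the runs are exhausted. Each attempt takes $O(s)$ time, as follows.

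- Keep the runs in a search tree ordered by their first unread copies. Repeatedly read a chunk of up to $\lceil\lg m\rceil$ copies from the smallest run, until $2s$ copies are read or none remain. Except for the last chunk of each run, every copy read is smaller than every unread copy. Linear-time selection [4] among those read therefore finds the $s$ smallest.
- A stored copy is useless exactly when its item is deleted in the block or has a smaller stored copy. Both conditions are tested with temporary marks on the item nodes.

Select and sort the new head. Advance the pointers into the old runs past all copies up to the largest copy in the head, or past all copies if the head is not full. The useless copies passed over are *discarded*. The old summaries are not modified.

All copies found by an unsuccessful attempt are passed over. The total time is therefore
$$O(2^i\lg m+\text{number of discarded copies}).\tag{2}$$

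**Checkpoints.** A checkpoint stores the set of deleted items and a *front* containing at most one copy of each undeleted item. Both use search trees with path copying; the front is indexed both by item and by key. The checkpoint also keeps $O(1)$ block pointers and a cursor for each level.

We derive the state at time $t$ from that at time $t-1$. First apply the deletion in the batch, if any. Then, for each $i$, the level-$i$ block ending at time $2^i(\lfloor t/2^i\rfloor-1)$, if it exists, offers the next five copies of its head. The front retains the smallest copy offered for each undeleted item.

This takes $O(\lg^2m)=O(K)$ time. A level-$i$ block ending at time $e$ has offered its whole head by time $e+2^{i+1}-1$.

**Delete-Min.** Let $z$ be the new version, and let $t$ be the time of the last checkpoint at or above it. Compute the missing checkpoint states on its root path, with the summaries they need. Inspect the two smallest copies of the front and the copies made in the last $2K$ updates. The smallest one whose item is undeleted becomes the stored minimum of $z$. The inspection takes $O(K\lg m)$ time.

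### 4.2 Analysis

**Lemma 4.1.** *Delete-Min finds the minimum $x$ of $z$.*

*Proof.* No copy of an undeleted item is smaller than the last copy of $x$, so it suffices to show that this copy is inspected. Suppose it lies in batch number $q$. If $q\ge t$, it is among the last $2K$ updates.

Otherwise, put $e_i=2^i\lceil q/2^i\rceil$ and choose the largest $i$ with $t\ge e_i+2^{i+1}-1$. Since $e_{i+1}\le e_i+2^i$, maximality gives $t+1<e_i+5\cdot2^i$. Thus fewer than $5\cdot2^i$ deletions follow the level-$i$ block ending at $e_i$.

Every useful copy of that block smaller than the last copy of $x$ belongs to a distinct item deleted since then. So the last copy of $x$ is in the head, and hence in the front. At most one item of the front has been deleted after the checkpoint, so this copy is among its two smallest. ∎

**Lemma 4.2.** *All summaries and checkpoint states take total time $O(W\lg\lg m)$.*

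*Proof.* A level-$i$ summary is computed only when a path of $K2^i$ further updates follows its block. For fixed $i$, these paths are disjoint. There are therefore at most $W/(K2^i)$ such summaries.

Likewise, $O(W/K)$ checkpoint states are computed, since all but one per Delete-Min are followed by $K$ updates. These states and the terms $2^i\lg m$ in (2) cost $O(W)$ in total. Sorting at level $0$ costs $O(W\lg K)$.

It remains to count discarded copies. Assign each summarized block to the long path $P$ containing its end. The blocks lying entirely in $P$ are nested or disjoint, so together they discard each copy at most once.

Any other block assigned to $P$ contains the top of $P$, so there is at most one per level. Its length $K2^i$ is at most $|P|$, since its end has a descendant $K2^i$ steps below. These blocks thus have total length at most $2|P|$. Summing over the long paths gives $O(W)$ discards. ∎

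Each Delete-Min contributes $K+1$ to $W$, and every other update contributes $1$. Theorem 1.2(a) follows.

## 5 A Lower Bound for Pointer Machines

We run many histories side by side on the same items. Each Decrease-Key places its item in one of $L$ key ranges, called *colors*, and the heap will have to group the new keys by color. A RAM can look up which range the item used last time in that history. We show that a pointer machine cannot retrieve this information in time, and must spend $\Omega(\lg L)$ steps per key.

Fix an integer $\alpha\ge5$ with $\alpha/(\alpha+1)>1-\varepsilon$. For a power of two $L$, put
$$\rho=2^{L^\alpha},\qquad N=\rho^{4L+3},\qquad M=N\rho^{2L}.$$
Choose $L$ maximal with $2M\le m$. Then $\lg m=\Theta(L^{\alpha+1})$. For large $m$, operations other than Decrease-Key therefore have amortized cost at most $\rho/L$.

Let $t$ be the amortized cost of Decrease-Key. We show that $t=\Omega(\lg L)$, and may assume $t\le\lg L$.

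### 5.1 The Operation Sequence

Insert $N$ items with large keys. From the resulting version, grow $N$ separate *histories* for $\rho^{2L}$ rounds. In every round, each history performs one Decrease-Key. A *slot* is a pair of a round and a history, so there are $M$ slots.

For $1\le j\le L$, a *$j$-epoch* is an aligned interval of $\rho^{2j}$ rounds. We identify it with its set of slots.

A *color-$j$ pool* is a table with one row for each slot position in a $j$-epoch. Each row has $\rho$ independent, uniformly random items. We draw a new color-$j$ pool for every $(j+1)$-epoch, and a single color-$L$ pool.

Each slot independently chooses a uniform color $j\in\{1,\ldots,L\}$ and a uniform entry of its row in the current color-$j$ pool. It decreases that item. All new keys are below the initial keys. They are ordered first by color, then by history, and then with later rounds smaller.

A $j$-epoch ends with a *check*, performed after the checks of its subepochs. Each history first removes all its items with keys of color $j-1$, using Delete-Min. It then calls Find-Min.

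Call the pools *clean* if, within each history, all entries of all its rows are distinct. The sequence is then legal: an item used in a history has one color $j$, is used within one $(j+1)$-epoch, and is decreased at most once per $j$-epoch.

A history has at most $2\rho^{2L+1}$ pool entries, which are distinct with probability at least $1/2$. Histories are independent, so
$$\Pr[\text{the pools are clean}]\ge2^{-N}.\tag{3}$$

There are at most $LM/\rho$ operations other than Decrease-Key. We let the caller keep the current versions in a circular list, and count its steps as well. Every legal sequence then has an execution with at most
$$T=O((t+1)M)\le LM$$
steps. For a randomized heap, choose an execution no longer than the expectation.

A *class* consists of the keys of color $j$ created by one history in one $j$-epoch.

**Lemma 5.1.** *With clean pools, every nonempty class is connected by comparisons among its own keys by the end of its epoch.*

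*Proof.* The keys of the class form an interval of the key order and belong to distinct items. At the check, Find-Min must return the item with the latest of these keys.

Suppose some component does not contain that key. Move its keys below the other keys of the class, preserving their relative order. The sequence so far remains legal, and all comparisons have the same outcomes. The same execution now gives a wrong answer. ∎

### 5.2 Traces

The *trace* of an execution is its sequence of instructions, annotated with:

- the epoch boundaries;
- a mark on each comparison between two keys of the same class;
- one designated slot from each nonempty class.

Each instruction takes $O(1)$ bits, and the designated slots take $O(M)$ bits in total. There are thus $2^{O((t+1)M)}$ traces of length at most $T$.

A trace can be run on *any* assignment of items to slots. Perform its pointer and key moves in order, ignoring tests and data. Treat nil as an ordinary node, and each new key as a token naming its slot.

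For an epoch $I$, the marked comparisons executed during $I$ define a graph on its slots. The *guess* of $I$ is the union of the components containing the slots designated for $I$. By Lemma 5.1, when the pools are clean and an input is run with its own trace, every $j$-epoch guesses exactly its slots of color $j$.

An epoch $I$ is *short* if its part of the trace has at most $L^2|I|$ steps, and *long* otherwise. At each level, long epochs contain at most $T/L^2\le M/L$ slots.

Name nodes by allocation order. The *view* of a run of $I$ consists of:

- the initial pointer registers and allocation count;
- the names of the item nodes;
- the old pointer fields that are read before being overwritten, with their values.

The trace, the view and the items assigned within $I$ determine the guesses of $I$ and of all its subepochs. The next fact is where we use the absence of random access.

**Fact 5.2.** *From a fixed starting state, a short epoch $I$ has at most $2^{O(L^2|I|)}$ views, over all assignments of items.*

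*Proof.* Every old node visited is reachable from an item node or an initial register through old fields that are read. Traverse these fields in a canonical order, recording for each field encountered whether it is read. This describes the view in $O(N+L^2|I|)$ bits, and $N\le|I|$. ∎

### 5.3 Sampling

Consider a color-$j$ pool $S$ and a set $Q$ of slot positions in a $j$-epoch $I$. Put
$$a=|I|/L^2,\qquad\delta=2^{|I|}\rho^{-a/2}.$$

Let $A$ be a set of assignments of items to $Q$. For $J\subseteq Q$, let $\mu_{S,J}(A)$ be the probability of $A$ when positions in $J$ draw from their rows of $S$ and the other positions draw uniformly from all items. Define
$$\mu_S(A)=\mu_{S,Q}(A),\qquad \nu_S(A)=\sum_{J\subseteq Q,\ |J|\le a}\mu_{S,J}(A).$$

**Lemma 5.3.** *For fixed $Q$ and $A$,*
$$\Pr_S\big[\mu_S(A)>2^a(\nu_S(A)+\delta)\big]\le2^{-a\sqrt\rho}.$$

*Proof.* Draw $s=\sqrt\rho$ assignments $y_1,\ldots,y_s$ from the same random pool, revealing its entries only when they are chosen. Let $\pi_i$ be the probability that $y_i\in A$, given the earlier choices and revealed entries.

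In draw $i$, each position independently chooses an already revealed entry with probability at most $\rho^{-1/2}$. Otherwise it receives a fresh uniform item. More than $a$ positions choose revealed entries with probability at most $\delta$.

The event that exactly the positions in $J$ do so contributes at most $\mu_{S,J}(A)$ to $\pi_i$. This holds for every $S$ consistent with the revealed entries. Hence $\pi_i\le\nu_S(A)+\delta$.

The product $\prod_i\mathbf 1[y_i\in A]/\pi_i$, with $0/0=0$, has expectation at most $1$. Given $S$, the draws are independent. Therefore
$$\mathbb E_S\left[\left(\frac{\mu_S(A)}{\nu_S(A)+\delta}\right)^s\right]\le1.$$
Markov's inequality completes the proof. ∎

We apply the lemma to a family $\mathcal A_j$. A member is specified by:

- a trace segment for a short $j$-epoch $I$;
- a view, with $O(\lg m)$-bit node names;
- a coloring of $I$ by $\{1,\ldots,j,*\}$, whose color-$j$ slots form $Q$;
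- items for the slots outside $Q$.

It consists of the assignments to $Q$ for which the run has this view and all guesses within $I$ agree with the coloring. Membership can be decided from the specification alone. Thus $|\mathcal A_j|\le2^{O(L^2|I|\lg m)}$.

A pool $S$ is *good* if $\mu_S(A)\le2^a(\nu_S(A)+\delta)$ for all $A\in\mathcal A_j$. This property does not depend on any particular trace or memory state.

By Lemma 5.3 and a union bound, a pool fails to be good with probability at most $2^{-|I|}\le2^{-N\rho^2}$. There are at most $N$ pools, so (3) gives
$$\Pr[\text{the pools are clean and all good}]\ge2^{-N-1}.\tag{4}$$

### 5.4 Counting Colorings

Fix a trace of length at most $T$. We show that it can be correct for only a few colorings.

Consider a $j$-epoch $I$, any starting state, and any good color-$j$ pool. Let $E\subseteq I$ be any set of slots with prescribed items. Draw the pools of smaller colors used within $I$. For every slot, independently draw a *candidate* for each color $i\le j$ from its row in the color-$i$ pool. Also draw a uniform item as its candidate for $*$.

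A coloring $\chi:I\to\{1,\ldots,j,*\}$ with $\chi=*$ on $E$ gives each slot outside $E$ the candidate of its color. We say $\chi$ is *confirmed* if all pools drawn are good and, for every $i\le j$, each $i$-epoch within $I$ guesses exactly its slots of color $i$.

Put $\kappa(I)=2^{|I|/L}$ for a short epoch and $\kappa(I)=2^{|I|}$ for a long one.

**Lemma 5.4.** *The expected number of confirmed colorings is at most $\prod_{I'\subseteq I}\kappa(I')$, where $I'$ ranges over epochs.*

*Proof.* We use induction on $j$. Let $B$ be the product over the proper subepochs of $I$. We first note the following.

> $(\dagger)$ For any set of slots with prescribed items, the expected number of colorings that avoid color $j$ and are confirmed in all proper subepochs is at most $B$.

For $j=1$, there is only one such coloring. For $j>1$, condition on the color-$(j-1)$ pool, which must be good for any coloring to count. Process the $(j-1)$-epochs in order. Each confirmed prefix determines a starting state for the next epoch, whose remaining randomness is fresh. The induction hypothesis bounds the expected number of extensions, and multiplying these bounds gives $(\dagger)$.

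*Long epochs.* Fix the set $Q$ of color-$j$ slots and their candidates, and apply $(\dagger)$ to $E\cup Q$. Summing over $Q$ gives at most $2^{|I|}B$.

*Short epochs.* Fix $\chi$ and all randomness except the color-$j$ candidates on $Q=\chi^{-1}(j)$. Let $A$ be the set of assignments to $Q$ that make all guesses correct. By Fact 5.2, $A$ is a disjoint union of at most $V=2^{O(L^2|I|)}$ members of $\mathcal A_j$. Since the pool $S$ is good,
$$\mu_S(A)\le2^a(\nu_S(A)+V\delta).$$

We sum this over $\chi$ and take expectations, counting only outcomes in which the smaller pools are good. Since $\lg\rho\ge L^5$, the error terms inside the parentheses total at most $(L+1)^{|I|}V\delta\le1$.

Expand $\nu_S$, and fix a set $J\subseteq I\setminus E$ with $|J|\le a$, together with its items. In the corresponding terms, slots in $Q\setminus J$ receive uniform items, so we may use their candidates for $*$.

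Let $\chi'$ be obtained from $\chi$ by replacing color $j$ with $*$. For fixed randomness, the run now depends only on $\chi'$. If $\chi$ is confirmed, the guess of $I$ in this run is $Q$, so $\chi'$ determines $\chi$. By $(\dagger)$, applied to $E\cup J$, all terms for this $J$ total at most $B$ in expectation.

There are at most $(eL^2)^a$ choices for $J$. The expected number of confirmed colorings is therefore at most
$$2^a\big((eL^2)^aB+1\big)\le2^{|I|/L}B$$
for large $L$. ∎

*Proof of Theorem 1.2(b).* Apply Lemma 5.4 to the single $L$-epoch, with $E$ empty. On each of the $L$ levels, the short epochs and the long epochs each contribute a factor of at most $2^{M/L}$. Thus a fixed trace confirms at most $2^{2M}$ colorings in expectation.

The actual coloring is uniform among $L^M$ possibilities, independently of the pools and candidates. Whenever the pools are clean and good, some trace confirms it. By (4) and a union bound over traces,
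$$2^{-N-1}\le2^{O((t+1)M)}\cdot2^{2M}\cdot L^{-M}.$$
Hence $t=\Omega(\lg L)=\Omega(\lg\lg m)$. ∎

## 6 Conclusion

With random access, fully persistent heaps match the amortized bounds of Fibonacci heaps for Insert, Decrease-Key, Find-Min and Delete-Min. On pointer machines, doubly logarithmic Decrease-Key is optimal at every indegree.

Our lower bound relies on many histories sharing the same handles. It does not settle the suggestion of [6] for non-persistent heaps of constant indegree. We also leave open whether Delete-Min in Theorem 1.2(a) can be made logarithmic, and whether Theorem 1.1 extends to worst-case bounds or to melding versions.
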